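\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cEnd}{\mathcal{E}\!nd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}
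\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\qcoh}{qcoh}
\DeclareMathOperator{\module}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}

\title[On stacky models of orders]{On stacky models of orders in arbitrary dimension and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cA$ be an order on a normal noetherian scheme $X$. We prove that $\cA$ is Morita equivalent to an Azumaya algebra on a normal tame stack with coarse space $X$ and trivial generic stabilizer if and only if $\cA$ is tame, the trace form of each fibre detects the radical, and a normalized tensor square of $\cA$ is locally projective. The stack is unique, and it is regular exactly when $\cA$ has locally finite global dimension. For tame orders of global dimension $2$ on surfaces, over any field or in mixed characteristic, only the trace condition remains. Away from the characteristics $2$, $3$ and $5$ it says that the reduced trace is surjective. This extends a theorem of Faber, Ingalls, Okawa and Satriano, and corrects its hypothesis in positive characteristic.
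\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ramification of an order can often be traded for the stabilizer groups of a stack. This was done for curves by Chan and Ingalls \cite{CI} and, in the language of group actions, for complete local surfaces in characteristic zero by Reiten and Van den Bergh \cite{RV}. Faber, Ingalls, Okawa and Satriano ask in general which sheaves of algebras come from stacks \cite[Question~1.3]{FIOS}. Their main theorem \cite[Theorem~1.5]{FIOS} concerns a tame order $\cA$ of global dimension $2$ on a normal quasi-projective surface $X$ over an algebraically closed field of characteristic $0$ or $p\ge7$. They assume that $\cA$ is \emph{split}, meaning that $\cO_X$ is locally a direct summand of $\cA$. The conclusion is an equivalence
\begin{equation}\label{eq:main}
\module\cA\simeq\coh^{(1)}\cG
\end{equation}
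with the $1$-twisted sheaves on a $\mu_N$-gerbe $\cG$ over a smooth tame stack with coarse space $X$.

We determine exactly when such an equivalence exists, with no restriction on the dimension, the characteristic or the base.

Throughout, $X$ is a normal integral noetherian scheme with function field $K$. An \emph{order} is a coherent torsion-free $\cO_X$-algebra $\cA$ such that $A=\cA\otimes K$ is central simple over $K$. We write $n$ for the degree of $A$ and $\Trd\colon\cA\to\cO_X$ for the reduced trace. An order is \emph{tame} if it is reflexive and is hereditary in codimension one. Modules are right modules, and $\module$ denotes coherent modules.

\begin{definition}\label{def:model}
A \emph{tame orbifold} over $X$ is a normal tame algebraic stack $\cX$, in the sense of \cite{AOV}, with a coarse moduli map $\pi\colon\cX\to X$ of finite type which is an isomorphism over the generic point.

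A \emph{stacky model} of $\cA$ consists of a tame orbifold $\cX$, an Azumaya algebra $\cB$ on $\cX$, and an isomorphism $\cA\simeq\pi_*\cB$, such that $\pi_*\colon\module\cB\to\module\cA$ is an equivalence over every open subset of $X$. The model is \emph{regular} if $\cX$ is.
\end{definition}

Our criterion involves the following two notions.

\begin{definition}\label{def:nondeg}
The order $\cA$ is \emph{nondegenerate} at $x\in X$ if
\[
\rad\cA_x=\{a\in\cA_x\mid\Trd(a\cA_x)\subseteq\fm_x\}.
\]
It is \emph{nondegenerate} if this holds at every point.
\end{definition}

This is Dickson's description of the radical by traces. By Lemma~\ref{lem:ranks} it is automatic when the residue characteristic is zero or greater than $n$.

\begin{definition}\label{def:square}
Let $\cA$ be tame. At a point $y$ of codimension one, $J_y=\rad\cA_y$ is an invertible ideal, and one of its powers is $\fm_y\cA_y$ \cite[\S39]{Re}. For almost all $y$ we have $J_y=\fm_y\cA_y$. Hence there is a unique reflexive coherent subsheaf $\cA^{[2]}\subseteq A\otimes_KA$ with
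\[
\cA^{[2]}_y=\sum_{j\in\bZ}J_y^{\,j}\otimes J_y^{-j}
\]
for all such $y$. We call it the \emph{normalized tensor square}, and let $\cA$ act on it through the second factor.
\end{definition}

If $\cA$ is Azumaya in codimension one, then $\cA^{[2]}=(\cA\otimes\cA)^{\vee\vee}$. By an \emph{$\cO_X$-linear equivalence} we mean a family of $\cO_X(U)$-linear equivalences over the open subsets $U\subseteq X$, compatible with restriction.

\begin{theorem}\label{thm:main}
The following are equivalent for an order $\cA$ on $X$.
\begin{enumerate}
\item[(a)] $\cA$ has a stacky model.
\item[(b)] There is an $\cO_X$-linear equivalence \eqref{eq:main} for some $\mu_N$-gerbe $\cG$ over a tame orbifold over $X$.
\item[(c)] $\cA$ is tame and nondegenerate, and $\cA^{[2]}$ is a locally projective $\cA$-module.
\end{enumerate}
When these hold, the model $(\cX,\cB)$ is unique up to isomorphism. We have $\cX=[Y/\PGL_n]$ with $Y$ affine over $X$, and one may take $\cG=[Y/\SL_n]$.

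The model is regular if and only if every stalk $\cA_x$ has finite global dimension. If it is regular and $A\simeq M_n(K)$, then $\module\cA\simeq\coh\cX$.
\end{theorem}

Call $\cA$ \emph{non-singular} if each $\cA_x$ is a maximal Cohen--Macaulay module and has global dimension $\dim\cO_{X,x}$. Such an order is tame. Noncommutative crepant resolutions \cite{VdB} are examples.

\begin{corollary}\label{cor:CM}
A non-singular order $\cA$ has a regular stacky model if and only if it is nondegenerate and $\cA^{[2]}$ is Cohen--Macaulay.
\end{corollary}

On a surface the second condition is automatic, and the first can usually be read off from the Brauer class of $A$.

\begin{theorem}\label{thm:surface}
Suppose that $\dim X\le2$, and let $\cA$ be a tame order whose stalks have global dimension at most $2$. Consider the following conditions.
\begin{enumerate}
\item[(a)] $\cA$ has a regular stacky model.
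\item[(b)] $\cA$ is nondegenerate.
\item[(c)] $\Trd\colon\cA\to\cO_X$ is surjective.
\item[(d)] For each $x\in X$, the index of $A\otimes_K\Frac\cO^{\mathrm{sh}}_{X,x}$ is invertible in $\cO_{X,x}$.
\end{enumerate}
Then $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}\Leftrightarrow\mathrm{(d)}$. If no point of codimension two has residue characteristic $2$, $3$ or $5$, then all four are equivalent.
\end{theorem}

Thus, away from these three primes, a regular model exists whenever the order of the Brauer class of $A$ is invertible on $X$. No splitting hypothesis is needed for this. The ground field is arbitrary, and $X$ may also be an arithmetic surface. For varieties over a perfect field, regular models are smooth. None of the three primes can be dropped from the statement (Example~\ref{ex:E8}).

Condition (c) implies that $\cA$ is split: if $\Trd(a)=1$, then $b\mapsto\Trd(ab)$ is a retraction. The converse fails, and as a result \cite[Theorem~1.5]{FIOS} does not hold as stated in positive characteristic. In every characteristic $p>0$, the Jordan plane is a split tame order of global dimension $2$ admitting no equivalence \eqref{eq:main} (Example~\ref{ex:Jordan}). Theorem~\ref{thm:surface} shows that their statement becomes true when ``split'' is replaced by (c), and that no weaker replacement is possible.

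We also obtain the following extension of \cite[Corollary~1.6]{FIOS}, which treats surfaces whose stack is Deligne--Mumford.

\begin{corollary}\label{cor:geom}
Let $X$ be projective over a perfect field. Suppose that $\cA$ satisfies Theorem~\ref{thm:main}(c) and that its stalks have finite global dimension. Then $\mathrm D^{\mathrm b}(\module\cA)$ is an admissible subcategory of the derived category of a smooth projective variety.
\end{corollary}

Indeed, $\cG=[Y/\SL_n]$ is then a smooth tame quotient stack with projective coarse space, so \cite[Theorem~6.4]{BLS} applies to it, and $\module\cA$ is a direct factor of $\coh\cG$.

The stack in \cite{FIOS} is the canonical stack of a root stack. To form it one must first know that the root stack has linearly reductive quotient singularities. This is deduced from results on surface singularities, notably \cite{LMM}, which account for the restrictions on the field and the dimension. We keep the root construction of \cite[\S5]{RV} and \cite{FIOS}, but use it only over discrete valuation rings. The rest of the argument has three steps.
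\begin{enumerate}
\item We define $Y$ by adjoining to $\cO_X$ the matrix entries of $\cA^{[2]}$ in the universal splitting of $A$.
\item Projectivity of $\cA^{[2]}$ makes $\cB\otimes\cB$ a summand of a sum of copies of $\cB$, locally on $X$. This forces $[Y/\PGL_n]$ to have finite diagonal.
\item Nondegeneracy forces the stabilizers to be linearly reductive, by a count of the summands of high tensor powers.
\end{enumerate}
The first step is a variant of the representation schemes of \cite{LB}. The second rests on Nori's idea of a finite vector bundle \cite{No}; see \cite{OS} for a related reconstruction theorem in characteristic zero. The quantity estimated in the third is the one studied by Benson and Symonds \cite{BS}. For surfaces we also use additive functions on Auslander--Reiten quivers, as in \cite{HPR,RV}.

In higher dimension, Baumann, Belmans and van Garderen \cite{BBG} remark that the root stack step of \cite{FIOS} should still work. De Deyn \cite{DD} resolves any order in characteristic zero by an Azumaya algebra on a smooth stack. That resolution is birational, and in general it is not a Morita equivalence.

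\section{Local structure of orders in arbitrary characteristic}

\subsection{Idempotents and traces}
The radical of a finite-dimensional algebra commutes with separable algebraic field extensions, and so does the kernel of a bilinear form. Hence nondegeneracy at $x$ can be tested over the strict henselization $\cO_{X,x}^{\mathrm{sh}}$. The global dimension of $\cA_x$ is the projective dimension of $\cA_x/\rad\cA_x$, so it too is unchanged by strict henselization.

If $e$ is a nonzero idempotent in an order $\Lambda$, then $e\Lambda e$ is an order. Let $r(e)$ be its degree. The reduced trace of $e\Lambda e$ is the restriction of that of $\Lambda$, so $\Trd(e)=r(e)$.

\begin{lemma}\label{lem:ranks}
Let $(R,\fm,\kappa)$ be a strictly henselian normal noetherian local ring and $\Lambda$ an $R$-order.
\begin{enumerate}
\item If $e$ is a primitive idempotent with $r(e)\in R^\times$, then the local ring $e\Lambda e$ has residue ring $\kappa$.
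\item $\Trd(\Lambda)=R$ if and only if $r(e)\in R^\times$ for some primitive idempotent $e$.
\item $\Lambda$ is nondegenerate at $\fm$ if and only if $r(e)\in R^\times$ for every primitive idempotent $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\Lambda$, the minimal polynomial $\mu_a$ and the reduced characteristic polynomial have coefficients in $R$, and each divides a power of the other. Also $R[a]\simeq R[T]/(\mu_a)$. If $a\in\rad\Lambda$, then $a$ is nilpotent on $\Lambda/\fm\Lambda$. Since $\Lambda$ is a faithful finite $R[a]$-module, $a$ is nilpotent in $R[a]/\fm R[a]$, and so $\Trd(a)\in\fm$. Thus the two-sided ideal
\[
N=\{a\in\Lambda\mid\Trd(a\Lambda)\subseteq\fm\}
\]
contains $\rad\Lambda$.

Let $e$ be primitive, put $r=r(e)$, and take $a\in e\Lambda e$. The subring $R[a]$ of $e\Lambda e$ has no nontrivial idempotents, so it is local. Hence the reduced characteristic polynomial of $a$ in $e\Lambda e$ is, modulo $\fm$, a power of an irreducible polynomial. As $\kappa$ is separably closed, it has the form $(T^q-c)^{r/q}$, where $q$ is $1$ or a power of $p=\operatorname{char}\kappa$.

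If $r\in R^\times$, then $q=1$, so $a$ is a scalar modulo the radical. This proves (1). If $r\notin R^\times$, then $(T^q-c)^{r/q}$ is a polynomial in $T^p$. In that case $\Trd(e\Lambda)=\Trd(e\Lambda e)\subseteq\fm$.

Since $\Trd(e)=r$, we conclude that $e\in N$ if and only if $r(e)\notin R^\times$. Idempotents lift modulo $\rad\Lambda$, so $N$ is generated by $\rad\Lambda$ and the primitive idempotents it contains. This gives (2) and (3).
\end{proof}

\subsection{The root algebra}\label{sec:root}
In this subsection $R$ is a discrete valuation ring with uniformizer $t$ and fraction field $K$, and $\Lambda\subset A$ is a hereditary order with $\Trd(\Lambda)=R$. Put $J=\rad\Lambda$, and define $h$ by $J^h=t\Lambda$. Let $R'$ be the strict henselization of $R$, and $K'=\Frac R'$.

\begin{lemma}\label{lem:units}
There are a full system of matrix units $E_{\alpha\beta}\in A\otimes_KK'$, $1\le\alpha,\beta\le n$, and integers $\lambda_\alpha$ such that $E_{\alpha\beta}\in J^{\lambda_\alpha-\lambda_\beta}R'$. In particular, $\Lambda$ is nondegenerate.
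\end{lemma}

\begin{proof}
We may assume $R=R'$. By Lemma~\ref{lem:ranks} there is a primitive idempotent $e$ such that $\Delta=e\Lambda e$ has the same residue field as $R$. The order $\Delta$ is local and hereditary, so its radical is free of rank one, say $z\Delta$. Then $\Delta=R[z]+z^j\Delta$ for all $j$, and Nakayama's lemma gives $\Delta=R[z]$. So $r(e)=1$ and $A\simeq M_n(K)$.

By the structure theorem for hereditary orders \cite[\S39]{Re}, there is a decreasing chain of lattices $L_i\subset K^n$ with $L_{i+h}=tL_i$ and
\[
J^j=\{a\in A\mid aL_i\subseteq L_{i+j}\text{ for all }i\}\qquad(j\in\bZ).
\]
Choose a basis $(v_\alpha)$ of $L_0$ adapted to the flag induced in $L_0/tL_0$. Then $L_i=\bigoplus_\alpha t^{\lceil(i-\lambda_\alpha)/h\rceil}Rv_\alpha$ for suitable integers $\lambda_\alpha$, and the matrix units of this basis are as required.

The idempotents $E_{\alpha\alpha}\in\Lambda$ have sum $1$ and satisfy $r(E_{\alpha\alpha})=1$. Every primitive idempotent is conjugate to one of them, so Lemma~\ref{lem:ranks}(3) gives the last assertion.
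\end{proof}

Put $S=R[s]/(s^h-t)$ and $L=\Frac S$. Consider the $\bZ/h$-graded $S$-order
\begin{equation}\label{eq:root}
B=\sum_{j\in\bZ}J^{-j}s^j=\bigoplus_{j=0}^{h-1}J^{-j}s^j\subset A\otimes_KL.
\end{equation}
The degree zero parts of $S$, $B$ and $B\otimes_SB$ are
\begin{equation}\label{eq:degreezero}
S\cap K=R,\qquad B\cap A=\Lambda,\qquad(B\otimes_SB)\cap(A\otimes_KA)=\Lambda^{[2]}.
\end{equation}

\begin{lemma}\label{lem:root}
The algebra $B$ is Azumaya over $S$. Every $\Lambda$-linear map $\Lambda^{[2]}\to\Lambda$ has the form
\[
\varphi_w(u)=(\Trd\otimes\id)(wu)
\]
for a unique $w\in A\otimes_KA$, and this $w$ lies in $\Lambda^{[2]}$.
\end{lemma}

\begin{proof}
The algebra $B\otimes_RR'$ is an order over the discrete valuation ring $S'=S\otimes_RR'$, and it contains the matrix units $s^{\lambda_\beta-\lambda_\alpha}E_{\alpha\beta}$. Their centralizer is a finite $S'$-subalgebra of $\Frac S'$, so it equals $S'$. Thus $B\otimes_RR'\simeq M_n(S')$, and $B$ is Azumaya.

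Since $J$ is invertible, $B$ is strongly graded. Hence $\Lambda^{[2]}\otimes_\Lambda B\simeq B\otimes_SB$ by \cite[Theorem~2.8]{Da}. A $\Lambda$-linear map $\Lambda^{[2]}\to\Lambda$ therefore extends to an element of degree zero in $\Hom_B(B\otimes_SB,B)$. The trace form of $B$ is perfect, so $w\mapsto\varphi_w$ is a graded isomorphism from $B\otimes_SB$ onto this module. Uniqueness in $A\otimes_KA$ follows from the perfectness of the trace form of $A$.
\end{proof}

\section{The order of a tame stack}

In this section we prove the implications (a)$\Leftrightarrow$(b) and (a)$\Rightarrow$(c) of Theorem~\ref{thm:main}.

\subsection{Review of tame stacks}
A stack of finite type over a noetherian scheme, with finite inertia, has a coarse space of finite type, and the coarse moduli map is proper and quasi-finite. \'Etale locally on the coarse space, the stack has a finite flat cover by a scheme \cite{Co}. The stack is \emph{tame} if pushforward to the coarse space is exact on quasi-coherent sheaves.

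By \cite[Theorem~3.2]{AOV}, tameness is equivalent to linear reductivity of all geometric stabilizers. Tameness and the coarse space of a tame stack are preserved by arbitrary base change \cite[\S3]{AOV}. Our tame stacks are always of finite type over a noetherian coarse space.

Let $H$ be a finite group scheme over an algebraically closed field $\Omega$. Its group algebra is Frobenius, so $\cO(H)$ is a projective generator of the category of $H$-modules. The tensor product of a projective $H$-module with any $H$-module is projective.

\begin{lemma}\label{lem:group}
If $H$ is linearly reductive, then the dimension of each simple $H$-module is nonzero in $\Omega$. If it is not, then the dimension of each finite-dimensional projective $H$-module is zero in $\Omega$.
\end{lemma}

\begin{proof}
In the first case $H=\Delta\rtimes\Gamma$, where $\Delta$ is diagonalizable and $\Gamma$ is a constant group of invertible order \cite[\S2]{AOV}. The $\Delta$-weights of a simple module form one $\Gamma$-orbit, and the weight space of $\chi$ is a simple module over the stabilizer $\Gamma_\chi$. So the dimension divides $|\Gamma|$.

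If a projective module $Q$ has invertible dimension, then the trivial module is a summand of $Q\otimes Q^\vee$. It is then projective, and $H$ is linearly reductive.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $\cZ$ be a tame stack with coarse space $\Spec R$.
\begin{enumerate}
\item Let $\xi\colon\Spec\Omega\to\cZ$ be a geometric point with stabilizer $H$. For a quasi-coherent sheaf $F$ with fibre $F_\xi$, the map $\Gamma(\cZ,F)\otimes_R\Omega\to F_\xi^H$ is surjective.
\item Projective objects of $\coh\cZ$ are locally free.
\item If $\cB$ is an Azumaya algebra on $\cZ$, then every coherent $\cB$-module which is locally free over $\cO_\cZ$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $\Gamma$ is exact and commutes with direct sums, so $\Gamma(\cZ,F)\otimes_R\Omega=\Gamma(\cZ_\Omega,F_\Omega)$. Now restrict to the closed substack $BH$ of the tame stack $\cZ_\Omega$.

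(2) Quasi-coherent sheaves are unions of coherent subsheaves, so a projective object of $\coh\cZ$ is projective in $\qcoh\cZ$. By adjunction it stays projective after an affine \'etale base change. We may therefore assume that $\cZ$ has a finite flat cover by an affine scheme. Then every coherent sheaf is a quotient of a vector bundle, and a projective one is a summand.

(3) Such a module is locally projective over $\cB$, and $\Gamma$ is exact.
\end{proof}

\begin{lemma}\label{lem:codim}
Let $\cX$ be a normal stack with finite inertia, whose coarse moduli map $\pi\colon\cX\to X$ is of finite type. Then $\pi$ preserves the codimension of points, and $\pi_*E$ is reflexive for every vector bundle $E$.
\end{lemma}

\begin{proof}
Working \'etale locally on $X$, choose a finite flat cover $Z\to\cX$ by a scheme. This cover preserves codimension. So does $Z\to X$, by going-down, because it is finite, $X$ is normal, and every component of $Z$ dominates $X$. Hence so does $\pi$. Sections of $E$ therefore extend across the preimage of any closed subset of codimension at least two.
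\end{proof}

Over an affine open subset of $X$, the equivalence in Definition~\ref{def:model} says that the projective object $\cB$ generates the quasi-coherent $\cB$-modules. In other words, $\pi_*$ kills no nonzero $\cB$-module. This property persists after base change to $\Spec\cO_{X,x}$.

\subsection{The gerbe $\cG$}\label{sec:gerbe}
An Azumaya algebra $\cB$ of degree $n$ on $\cX$ defines a $\PGL_n$-torsor. Its lifts to $\SL_n$ form a $\mu_n$-gerbe $\cG\to\cX$. This gerbe carries a $1$-twisted vector bundle $V$ such that $\cEnd(V)$ is the pullback of $\cB$. For any $\mu_N$-gerbe with such a bundle, $M\mapsto M\otimes_\cB V$ is an equivalence $\module\cB\simeq\coh^{(1)}\cG$, and $\coh^{(1)}\cG$ is a direct factor of $\coh\cG$; see \cite[\S5]{FIOS}. If $\cX$ is tame, then so is $\cG$, with the same coarse space. This proves (a)$\Rightarrow$(b).

Conversely, assume (b), and let $V$ be the image of $\cA$. Over each affine open subset of $X$ it is projective, so it is a vector bundle by Lemma~\ref{lem:tame}(2). The algebra $\cEnd(V)$ descends to an Azumaya algebra $\cB$ on the orbifold, and $\pi_*\cB\simeq\cA$. The functor $\pi_*$ on $\module\cB$ corresponds to $\Hom(V,-)$, which is inverse to the given equivalence. So (a) holds.

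\subsection{Necessary conditions}
For the first condition we need no assumption on the generic stabilizer.

\begin{proposition}\label{prop:nondeg}
Let $\Lambda$ be an order over a normal noetherian domain $R$. Suppose that $\Lambda\simeq\End(V)$ as rings, where $V$ is a vector bundle on a tame stack $\cZ$ with affine coarse space $\Spec R_0$. Then $\Lambda$ is nondegenerate.
\end{proposition}

\begin{proof}
The centre $R$ of $\Lambda$ is finite over $R_0$. So any strict henselization $R'$ of $R$ is a factor of $R\otimes_{R_0}R_0'$, for some strict henselization $R_0'$ of $R_0$. Base change $\cZ$ to $R_0'$, and let $e$ be a primitive idempotent of $\Lambda'=\Lambda\otimes_RR'$. Then $eV$ is a vector bundle of constant positive rank, and $\End(eV)=e\Lambda'e$ is local.

Let $\xi\colon\Spec\Omega\to\cZ$ be a geometric point over the closed point of $\Spec R_0'$, with stabilizer $H$. The residue division ring of $e\Lambda'e$ is finite over a separably closed field, so it is a purely inseparable field extension. Hence $e\Lambda'e\otimes_{R_0'}\Omega$ is local. By Lemma~\ref{lem:tame}(1), so is $\End_H((eV)_\xi)$. Thus $(eV)_\xi$ is simple, and the rank of $eV$ is invertible in $\Omega$ by Lemma~\ref{lem:group}.

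Now take a geometric point over the prime $\ker(R_0'\to R')$. There $e\Lambda'e$ becomes an algebra of $r(e)\times r(e)$ matrices over a commutative artinian ring, and it acts unitally on the fibre of $eV$. So $r(e)$ divides the rank of $eV$, and Lemma~\ref{lem:ranks}(3) applies.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $(\cX,\cB)$ is a stacky model of $\cA$, then $\cA$ satisfies Theorem~\ref{thm:main}(c), and $\pi_*(\cB\otimes\cB)=\cA^{[2]}$.
\end{proposition}

\begin{proof}
Nondegeneracy follows by applying Proposition~\ref{prop:nondeg} to the gerbe of $\cB$. The sheaves $\cA$ and $\pi_*(\cB\otimes\cB)$ are reflexive by Lemma~\ref{lem:codim}. The second is locally projective over $\cA$ by Lemma~\ref{lem:tame}(3). What remains concerns codimension one, so let $X=\Spec R$ with $R$ a discrete valuation ring, and let $\Lambda=\Gamma(X,\cA)$.

By Lemma~\ref{lem:codim}, $\cX$ is now regular and its torsion-free coherent sheaves are locally free. Submodules of $\cB$ are therefore projective, so $\Lambda$ is hereditary. We use the notation of \S\ref{sec:root}.

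Let $\fn$ be the ideal of the reduced closed fibre of $\cX$, which is invertible. For a coherent $\cB$-module $M$, we claim that $\fn M$ is the intersection of the maximal submodules. A simple module is killed by $t$, hence by a power of $\fn$, hence by $\fn$. Conversely, all coherent sheaves on the reduced closed fibre are locally free, since it has only one point. So $M/\fn M$ is semisimple by Lemma~\ref{lem:tame}(3). This proves the claim.

As $\pi_*$ is an equivalence, it follows that $\pi_*(\fn M)=(\pi_*M)J$. Hence
\[
\pi_*(\fn^j\cB)=J^j\qquad(j\in\bZ).
\]
Consider the resulting map
\begin{equation}\label{eq:onto}
\bigoplus_{j\in\bZ}J^j\otimes_R\fn^{-j}\longrightarrow\cB.
\end{equation}
Base change to $R'$, and pass to a smooth chart on which $\fn$ has a generator $s$. By Lemma~\ref{lem:units}, the image contains the $n^2$ matrix units $s^{\lambda_\beta-\lambda_\alpha}E_{\alpha\beta}$. These span $\cB$, which is Azumaya of degree $n$. So \eqref{eq:onto} is surjective. Tensoring it with $\cB$ and applying the exact functor $\pi_*$ gives $\pi_*(\cB\otimes\cB)=\sum_jJ^j\otimes J^{-j}$.
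\end{proof}

\section{The stack $(\cX,\cB)$}

Throughout this section $\cA$ satisfies Theorem~\ref{thm:main}(c). Nondegeneracy makes $\Trd$ surjective, so \S\ref{sec:root} applies at every point of codimension one.

\subsection{The construction}
Put $G=\PGL_n$. Let $P$ be the $G$-torsor over $K$ of algebra isomorphisms from $A$ to $M_n$, and let
\[
\rho\colon A\to M_n(K[P])
\]
be the universal homomorphism. The scheme $P$ is smooth and geometrically integral, and it is closed in the affine space of linear maps $A\to M_n$. The map $\rho^{\otimes m}$ identifies $A^{\otimes m}$ with the space of equivariant maps $P\to M_n^{\otimes m}$.

Let $\cC\subseteq K[P]$ be the quasi-coherent $\cO_X$-subalgebra generated by the entries of the matrices $\rho^{\otimes2}(w)$, where $w$ runs over the local sections of $\cA^{[2]}$. It is $G$-stable and of finite type, and $\cC\otimes K=K[P]$. Put
\[
Y=\Spec_X\cC,\qquad\cX=[Y/G],\qquad\cG=[Y/\SL_n].
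\]
The map $\pi\colon\cX\to X$ is an isomorphism over the generic point. The adjoint representation $M_n$ defines an Azumaya algebra $\cB$ on $\cX$. Its gerbe is $\cG$, and the standard representation of $\SL_n$ defines the bundle $V$ of \S\ref{sec:gerbe}.

Since $G$ is smooth, it also acts on the normalization $Y^\nu=\Spec_X\cC^\nu$. Put $\cX^\nu=[Y^\nu/G]$. We do not assume that $Y^\nu$ is finite over $Y$.

\begin{lemma}\label{lem:sections}
We have $\pi_*\cO_\cX=\cO_X$, $\pi_*\cB=\cA$ and $\pi_*(\cB\otimes\cB)=\cA^{[2]}$. The same equalities hold with $\cX^\nu$ in place of $\cX$.
\end{lemma}

\begin{proof}
These are all subsheaves of $A^{\otimes m}$, for $m=0,1,2$. The inclusions $\supseteq$ hold by construction, because $\cA\otimes1\subseteq\cA^{[2]}$. The right-hand sides are reflexive, so it suffices to prove $\subseteq$ at a point $y$ of codimension one.

Form $S$, $L$ and $B$ from $\cA_y$ as in \eqref{eq:root}, and let $Q\to\Spec S$ be the $G$-torsor of the Azumaya algebra $B$. The ring $\cO(Q)$ is integrally closed in $L[P]$. It contains the generators of $\cC_y$, since $\cA^{[2]}_y\subseteq B\otimes_SB$. Thus $\cC_y^\nu\subseteq\cO(Q)$. If $w\in A^{\otimes m}$ and $\rho^{\otimes m}(w)$ has entries in $\cC_y^\nu$, then $w\in B^{\otimes m}$, because $Q$ is faithfully flat over $S$. Now use \eqref{eq:degreezero}.
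\end{proof}

The statements up to Proposition~\ref{prop:morita} are local on $X$, so in proving them we take $X$ affine. We write $\add E$ for the class of direct summands of finite sums of copies of $E$.

\begin{lemma}\label{lem:add}
We have $\cB\otimes\cB\in\add\cB$ as $\cB$-modules. Consequently $\cB^{\otimes m}\otimes V\in\add V$ on $\cG$ for all $m\ge0$.
\end{lemma}

\begin{proof}
Choose a dual basis of the projective module $\cA^{[2]}$. It consists of sections $u_1,\dots,u_l$ and $\cA$-linear maps $\varphi_i\colon\cA^{[2]}\to\cA$ with $u=\sum u_i\varphi_i(u)$. Generically $\varphi_i=\varphi_{w_i}$ for a unique $w_i\in A\otimes A$. By Lemma~\ref{lem:root} and reflexivity, $w_i$ is a section of $\cA^{[2]}$.

By Lemma~\ref{lem:sections}, the $w_i$ and $u_i$ are sections of $\cB\otimes\cB$. They define $\cB$-linear maps
\begin{equation}\label{eq:retract}
\cB\otimes\cB\xrightarrow{\ \iota\ }\cB^{\oplus l}\xrightarrow{\ \sigma\ }\cB\otimes\cB.
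\end{equation}
The composite is the identity on the generic fibre, hence everywhere, as $Y$ is integral. Applying $-\otimes_\cB V$ gives $\cB\otimes V\in\add V$, and the rest follows by induction.
\end{proof}

\begin{proposition}\label{prop:finite}
The stack $\cX$ has finite diagonal over $X$, and $\pi$ is its coarse moduli map.
\end{proposition}

\begin{proof}
We show that the map $G\times Y\to Y\times_XY$, $(g,y)\mapsto(gy,y)$, is finite. Let $\gamma$ be the $n^2\times n^2$ matrix by which $g$ acts on $M_n$. Its entries generate $\cO(G)$, since $G$ is closed in $\SL(M_n)$. Regard the maps in \eqref{eq:retract} as equivariant matrix-valued functions on $Y$. Then
\[
\gamma\otimes\gamma=\sigma(gy)\,\gamma^{\oplus l}\,\iota(y).
\]
So a product of two entries of $\gamma$ is an $\cO(Y\times_XY)$-linear combination of entries of $\gamma$. Hence $1$ and these entries generate $\cO(G\times Y)$ as a module.

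As $G$ is reductive and $\cC^G=\cO_X$, the map $\pi$ is an adequate moduli space \cite[\S9]{Al}. It is thus universally closed, and two geometric points have the same image only if their orbit closures meet \cite[Main Theorem]{Al}. All orbits in a geometric fibre of $Y\to X$ have the same dimension, so they are closed. The coarse space of $\cX$ is therefore proper over $X$ and injective on geometric points, hence finite over $X$. It equals $X$ because $\pi_*\cO_\cX=\cO_X$.
\end{proof}

\subsection{Tameness}
Fix a geometric point $\xi\colon\Spec\Omega\to Y$. Let $H\subset G_\Omega$ be its stabilizer and $\widetilde H\subset\SL_{n,\Omega}$ the preimage of $H$. Let $W=M_n(\Omega)$ be the fibre of $\cB$, regarded as an $H$-module.

\begin{lemma}\label{lem:generator}
Every finite-dimensional $H$-module is a quotient of a sum of copies of $W$. In particular, $W$ has a nonzero projective summand.
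\end{lemma}

\begin{proof}
The span of the matrix coefficients of $W$ contains $1$ and generates the algebra $\cO(H)$. It is closed under products, because $W\otimes W\in\add W$. So it equals $\cO(H)$. Thus the projective generator $\cO(H)$ is a quotient, and hence a summand, of a sum of copies of $W$. The last assertion follows by the Krull--Schmidt theorem.
\end{proof}

\begin{proposition}\label{prop:tame}
The stack $\cX$ is tame.
\end{proposition}

\begin{proof}
Suppose that $H$ is not linearly reductive. Then neither is $\widetilde H$. Let $c_m$ be the number of non-projective terms in a decomposition of the $\widetilde H$-module $W^{\otimes m}\otimes V_\xi$ into indecomposables. We estimate $c_m$ in two ways.

Write $W=W'\oplus Q$ with $Q\ne0$ projective over $H$. The kernel $\mu_n$ of $\widetilde H\to H$ is linearly reductive, so $Q$ is also projective over $\widetilde H$. Hence $W^{\otimes m}\otimes V_\xi$ is the sum of $W'^{\otimes m}\otimes V_\xi$ and a projective module. This gives
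\begin{equation}\label{eq:upper}
c_m\le n(n^2-1)^m.
\end{equation}

Next, base change to the strict henselization $R$ of $X$ at the geometric point defined by $\xi$. Then $\End(V)=\cA\otimes R$. Write $1=\sum e_i$ as a sum of orthogonal primitive idempotents in this ring. The bundle $e_iV$ has a local endomorphism ring. Its rank is $r(e_i)\le n$, which is nonzero in $\Omega$ by nondegeneracy and Lemma~\ref{lem:ranks}. By Lemma~\ref{lem:group}, its fibre at $\xi$ is not projective.

By Lemma~\ref{lem:add} and Krull--Schmidt, $\cB^{\otimes m}\otimes V$ is a direct sum of copies of the bundles $e_iV$. It has rank $n^{2m+1}$, so there are at least $n^{2m}$ summands, and each contributes to $c_m$. Thus $c_m\ge n^{2m}$, which contradicts \eqref{eq:upper} for large $m$.
\end{proof}

\subsection{Morita equivalences}

\begin{proposition}\label{prop:morita}
The pair $(\cX,\cB)$ is a stacky model of $\cA$.
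\end{proposition}

\begin{proof}
Let $M$ be a nonzero coherent $\cB$-module, and choose $\xi$ with $M_\xi\ne0$. As an $H$-equivariant $\cB_\xi$-module, $M_\xi$ is a quotient of $M_\xi\otimes\cB_\xi$. By Lemma~\ref{lem:generator} it is a quotient of a sum of copies of $W\otimes\cB_\xi$. By Lemma~\ref{lem:add} it is then a quotient of a sum of copies of $\cB_\xi$. Therefore $M_\xi^H\ne0$, and Lemma~\ref{lem:tame}(1) gives $\pi_*M\ne0$.

The same follows for quasi-coherent $M$, by passing to a coherent submodule. So $\cB$ is a coherent projective generator. Its endomorphism ring is $\Gamma(X,\cA)$, and $\pi_*$ is an equivalence on quasi-coherent and on coherent modules.

It remains to see that $\cX$ is normal. Let $\nu\colon\cX^\nu\to\cX$ be the normalization. By Lemma~\ref{lem:sections} and exactness, $\pi_*$ kills the $\cB$-module $(\nu_*\cO_{\cX^\nu}/\cO_\cX)\otimes\cB$. This module is therefore zero, and $\nu$ is an isomorphism.
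\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three conditions are equivalent by \S\ref{sec:gerbe} and Propositions~\ref{prop:necessary} and~\ref{prop:morita}.

\emph{Uniqueness.} Let $(\cX',\cB')$ be another model, with coarse moduli map $\pi'$. The $G$-torsor $Y'\to\cX'$ of $\cB'$ is integral and has generic fibre $P$. By Proposition~\ref{prop:necessary}, the generators of $\cC$ are regular functions on $Y'$. We obtain an equivariant map $Y'\to Y$, and hence a map $f\colon\cX'\to\cX$ over $X$ with $f^*\cB\simeq\cB'$.

Since $\pi_*f_*=\pi'_*$, the functor $f_*$ is an equivalence from quasi-coherent $\cB'$-modules to quasi-coherent $\cB$-modules, with inverse $f^*$. Apply the unit and counit to modules of the form $F\otimes\cB$ and $F'\otimes\cB'$. The projection formula then shows that $f^*$ and $f_*$ are inverse equivalences between $\qcoh\cX$ and $\qcoh\cX'$.

For a geometric point $\xi$ of $\cX'$, the stabilizer acts faithfully on $\xi^*\xi_*\cO$. Since $\xi_*\cO$ is pulled back from $\cX$, the map $f$ is injective on stabilizers. So $f$ is representable, proper and quasi-finite, and hence finite. It is an isomorphism because $f_*\cO_{\cX'}=\cO_\cX$.

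\emph{Regularity.} We may take $X$ local, and put $\Lambda=\Gamma(X,\cA)$. Suppose that $Y$ is regular. In a resolution of a coherent $\cB$-module by objects of $\add\cB$, the syzygy of order $\dim Y$ is locally free, hence projective by Lemma~\ref{lem:tame}(3). So $\Lambda$ has finite global dimension.

Conversely, suppose that $\Lambda$ has finite global dimension. For any coherent sheaf $F$ on $\cX$, the module $F\otimes\cB$ has a finite resolution by vector bundles. So $F$ has finite Tor-dimension. In particular this holds for the structure sheaf of the reduced closed fibre $Z\subseteq Y$. The regular locus of $Z$ is nonempty, and it is pulled back from an open subset of the one-point stack $[Z/G]$. Hence $Z$ is regular. For $z\in Z$, the residue field has finite projective dimension over $\cO_{Z,z}$, and therefore over $\cO_{Y,z}$. So $Y$ is regular along $Z$. Applying this at every point of the original scheme $X$ proves the assertion.

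\emph{The case $A\simeq M_n(K)$.} An idempotent of rank one in $A$ cuts out a $1$-twisted line bundle on the generic fibre of $\cG$. Extend it to a coherent subsheaf of $V$, and take the double dual. When $\cX$ is regular, this is a $1$-twisted line bundle on $\cG$. Tensoring with it gives $\coh\cX\simeq\coh^{(1)}\cG$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CM}]
Let $\Lambda=\cA_x$ and $d=\dim\cO_{X,x}$. It suffices to recall why a nonzero finite $\Lambda$-module $M$ is projective if and only if it is maximal Cohen--Macaulay. Projective modules are maximal Cohen--Macaulay because $\Lambda$ is. Conversely, projective dimension is detected by $\Ext^*_\Lambda(-,\Lambda/\rad\Lambda)$, on which $\fm_x$ acts as zero. So dividing $M$ by a regular sequence of length $d$ in $\fm_x$ raises its projective dimension by $d$. As $\Lambda$ has global dimension $d$, the module $M$ is projective.
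\end{proof}

\section{Noncommutative surfaces}

To prove Theorem~\ref{thm:surface}, we show that the numbers $r(e)$ are almost equal to one another. The link with affine Dynkin diagrams is familiar from \cite{HPR,RV}. We give an argument which needs no assumption on the residue field.

\begin{proposition}\label{prop:six}
Let $(R,\fm,\kappa)$ be a strictly henselian normal noetherian local ring of dimension $2$, and $\Lambda$ a reflexive $R$-order of global dimension at most $2$. For any primitive idempotents $e,e'\in\Lambda$, the ratio $r(e)/r(e')$ is a quotient of two integers between $1$ and $6$.
\end{proposition}

\begin{proof}
Replacing $\Lambda$ by its basic algebra, we may write $1=\sum e_i$ with the $P_i=e_i\Lambda$ indecomposable and pairwise non-isomorphic. Let $n$ be the degree of $\Lambda$, and put $r_i=r(e_i)$ and $J=\rad\Lambda$. Both $P_i$ and $\Lambda e_i$ have rank $nr_i$ over $R$. Let $S_i$ and $S_i'$ be their simple quotients, and put
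\[
d_i=\dim_\kappa e_i(\Lambda/J)e_i,\qquad b_{ij}=\dim_\kappa e_i(J/J^2)e_j,\qquad a_{ij}=b_{ij}/d_j.
\]

A module $M$ of finite length is killed by a system of parameters of $R$, which is a regular sequence on $\Lambda$. So $\Ext^q_\Lambda(M,\Lambda)=0$ for $q\ne2$. Hence $D=\Ext^2_\Lambda(-,\Lambda)$ is an exact $R$-linear duality between right and left modules of finite length. There is thus a permutation $\tau$ with $DS_i\simeq S'_{\tau i}$ and $d_{\tau i}=d_i$.

The dual of the minimal projective resolution of $S_i$ is the minimal projective resolution of $S'_{\tau i}$. The former therefore has the shape
\[
0\to P_{\tau i}\to\bigoplus_jP_j^{\oplus a_{ij}}\to P_i\to S_i\to0.
\]
Comparing the middle terms of the two resolutions, and taking ranks, we get
\begin{equation}\label{eq:mesh}
b_{ij}=b_{j,\tau i},\qquad r_i+r_{\tau i}=\sum_ja_{ij}r_j.
\end{equation}
In particular $a_{\tau i,\tau j}=a_{ij}$.

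We claim that $r_{\tau i}=r_i$. Let $x,y$ be a system of parameters, let $\ell$ be the length of $R/(x,y)$, and put $\bar\Lambda=\Lambda/(x,y)\Lambda$. The Koszul complex shows that $D\bar\Lambda\simeq\bar\Lambda$ as left modules. Since $\Lambda e_i$ is maximal Cohen--Macaulay, $\bar\Lambda e_i$ has length $\ell nr_i$ over $R$. So the multiplicity of $S_i$ in the right module $\bar\Lambda$ is $\ell nr_i/d_i$. Likewise, the multiplicity of $S'_{\tau i}$ in the left module $\bar\Lambda$ is $\ell nr_{\tau i}/d_{\tau i}$. These agree by duality, which proves the claim.

For $\tau$-orbits $I$ and $I'$, choose $i\in I$ and put $r_I=r_i$ and $m_{II'}=\sum_{j\in I'}a_{ij}$. These integers do not depend on $i$. By \eqref{eq:mesh},
\[
2r_I=\sum_{I'}m_{II'}r_{I'},\qquad m_{II'}\ne0\iff m_{I'I}\ne0.
\]
The graph of the matrix $m$ is connected, because all $e_i\Lambda e_j$ are nonzero and $\bigcap_qJ^q=0$. To eliminate loops, consider the generalized Cartan matrix
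\[
\begin{pmatrix}2\cdot\id&-m\\-m&2\cdot\id\end{pmatrix}.
\]
It kills the positive vector $(r,r)$. By connectedness, each of its indecomposable blocks involves at least one copy of every orbit. An indecomposable generalized Cartan matrix with a positive null vector is of affine type, and that vector is proportional to the labels of its Dynkin diagram \cite[Theorems~4.3 and~4.8]{Kac}. In Tables Aff~1--3 of \cite{Kac}, all labels lie between $1$ and $6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Reflexive sheaves on $X$ are Cohen--Macaulay. So $\cA$ is non-singular, and (a)$\Leftrightarrow$(b) follows from Corollary~\ref{cor:CM}. The implication (b)$\Rightarrow$(c) holds because $1\notin\rad\cA_x$.

Let $R=\cO_{X,x}^{\mathrm{sh}}$, $\Lambda=\cA\otimes R$ and $A'=A\otimes_K\Frac R$. The index of $A'$ divides $r(e)$ for every primitive idempotent $e\in\Lambda$. It equals $r(e)$ for some such $e$, because the intersection of $\Lambda$ with a minimal right ideal of $A'$ is reflexive, and hence an indecomposable projective module. So (c)$\Leftrightarrow$(d) by Lemma~\ref{lem:ranks}(2).

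Finally, assume (c). Then $\cA$ is nondegenerate at the generic point, and in codimension one by Lemma~\ref{lem:units}. At a point of codimension two, some $r(e)$ is invertible. If the residue characteristic is not $2$, $3$ or $5$, then all $r(e)$ are invertible by Proposition~\ref{prop:six}. This gives (b).
\end{proof}

\section{Examples and complements}

The following examples show that the conditions in Theorems~\ref{thm:main} and~\ref{thm:surface} are real restrictions. Here $k$ is algebraically closed.

\begin{example}[The Jordan plane]\label{ex:Jordan}
Let $k$ have any characteristic $p>0$, and put
\[
\Lambda=k\langle x,y\rangle/(yx-xy-x^2).
\]
This is the Ore extension of $k[x]$ by the derivation $\delta=x^2\,d/dx$, so it is a domain of global dimension $2$. Since $\delta(x^p)=0$ and $\delta^p(x)=p!\,x^{p+1}=0$, the polynomial ring $R=k[x^p,y^p]$ is central. The monomials $x^iy^j$ with $0\le i,j<p$ form an $R$-basis of $\Lambda$. So $\Lambda\otimes_R\Frac R$ is a noncommutative division algebra of dimension $p^2$, and its centre must be $\Frac R$. Thus $\Lambda$ is a split order on $\Spec R=\mathbb A^2$.

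It is also tame. The relation $[y,-x^{-1}]=1$ shows that $\Lambda[x^{-1}]$ is a localization of the Weyl algebra, which is Azumaya. At the prime $(x^p)$, the normal element $x$ generates the radical, the quotient being the field $k(y)$. The radical is thus invertible, and $\Lambda$ is hereditary there. For $p\ge7$, all the hypotheses of \cite[Definition~1.4]{FIOS} therefore hold.

However, $\Lambda/(x^p,y^p)$ is a finite-dimensional connected graded algebra, so it is local. Over the strict henselization at the origin, the idempotent $1$ is therefore primitive, and $r(1)=p$. So $\Lambda$ is degenerate.

Suppose that $\module\Lambda$ were equivalent, merely as a category, to a direct factor of $\coh\cZ$ for a tame stack $\cZ$ with affine coarse space. By Lemma~\ref{lem:tame}(2), the image of $\Lambda$ would be a vector bundle with endomorphism ring $\Lambda$. This contradicts Proposition~\ref{prop:nondeg}. In particular there is no equivalence \eqref{eq:main}.

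The step of \cite[\S2]{FIOS} which does not apply here is the appeal to \cite[Proposition~5.1]{RV}, by which the root construction makes an order Azumaya in codimension one. At the prime $(x^p)$, the algebra \eqref{eq:root} has the commutative reduction $B/sB\simeq k(y)[w]/(w^p-1)$, where $w=x^{-1}s$.
\end{example}

\begin{example}[The primes $2$, $3$ and $5$]\label{ex:E8}
Let $k$ have characteristic $p\in\{2,3,5\}$. The rational double point $z^2+x^3+y^5=0$ has type $E_8$. By \cite{AV}, its completion has nine indecomposable reflexive modules, of ranks
\[
1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 4,\ 2,\ 3.
\]
By \cite{El} they descend to an affine \'etale neighbourhood $X$ of the singular point, which we take to be smooth elsewhere. Let $M$ be their direct sum and $\cA=\cEnd(M)$.

This order is tame and has global dimension $2$ \cite{Au}. It is generically a matrix algebra, so it satisfies (c) and (d) of Theorem~\ref{thm:surface}. But a summand of rank $p$ gives a primitive idempotent with $r(e)=p$. Hence $\cA$ has no stacky model.

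Allowing wild stabilizers does not help here. Suppose that there were an $\cO_X$-linear equivalence $\module\cA\simeq\coh\cX$, where $\cX$ is smooth of finite type, with finite inertia and coarse space $X$. By Lemma~\ref{lem:codim}, a system of parameters at a point of $X$ is locally a regular sequence on $\cO_\cX$. So $\cO_\cX$ corresponds to a maximal Cohen--Macaulay $\cA$-module, which is projective. Then $\Gamma(\cX,-)$ is exact and $\cX$ is tame, contradicting Lemma~\ref{lem:tame}(2) and Proposition~\ref{prop:nondeg}.
\end{example}

\begin{example}[Dimension three]
Let $R=k[a,b,c,d]/(ad-bc)$ and $I=(a,b)$. The order $\Lambda=\End_R(R\oplus I)$ is non-singular \cite{VdB}. It is nondegenerate, since both summands have rank one. It is Azumaya in codimension one, so $\Lambda^{[2]}=(\Lambda\otimes_R\Lambda)^{\vee\vee}$. This module has the summand $(I\otimes_RI)^{\vee\vee}$, which is not Cohen--Macaulay. Hence $\Lambda$ has no stacky model, even in characteristic zero.
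\end{example}

\begin{remark}
Theorem~\ref{thm:main} concerns tame stacks. Twisted sheaves on a stack which is not tame can still form a category of finite global dimension. We do not know whether, in characteristic $p\ge7$, every degenerate tame order of global dimension $2$ on a surface is Morita equivalent to an Azumaya algebra on some smooth stack with finite inertia that is not tame.
\end{remark}

\end{document}
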